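\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ubold{\mathbf{u}}
\def\vbold{\mathbf{v}}
\def\wbold{\mathbf{w}}
\def\Dcal{{\mathcal D}}
\def\Scal{{\mathcal S}}
\def\Ucal{{\mathcal U}}
\def\mfrak{{\mathfrak m}}
\def\dec{{\rm dec}}
\def\opp{{\rm op}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\fl[1]{\lfloor #1\rfloor}
\newcommand\ce[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Symplectic lattices over commutative rings]{The Cohen-Macaulay property for symplectic lattices over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

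\begin{document}\sloppy

\begin{abstract}
Van der Kallen and Looijenga proved that the unimodular sublattices of a quasi-unimodular symplectic lattice over a Euclidean ring form a Cohen-Macaulay poset. We prove this for every alternating form over every commutative ring of dimension at most three, and show that it is false in dimension four. More generally, we find the optimal connectivity in every dimension: over a ring of dimension at most $2m+1$, the proper nonzero unimodular sublattices of a unimodular lattice of genus $g$ form a $(\lceil g/m\rceil-3)$-connected poset, and for no $m$ and $g$ can this be improved. As an application, the locus of decomposables in the Hilbert-Siegel space of genus $g$ of a totally real field has the homotopy type of a bouquet of $(g-2)$-spheres.
\end{abstract}

\maketitle

\section*{Introduction}
Let $R$ be a nonzero commutative ring. By a \emph{lattice} we mean a finitely generated projective $R$-module of constant rank, and by a \emph{symplectic lattice} a lattice $L$ with an alternating form $\la\;,\;\ra$, which may be degenerate. It is \emph{unimodular} if the form identifies $L$ with its dual, and \emph{quasi-unimodular} if it is the direct sum of its radical and a unimodular lattice. The submodules of $L$ that are unimodular lattices form a poset $\Ucal(L)$ under inclusion. Their ranks are even, and half the largest of these ranks is the \emph{genus} of $L$.

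The main theorem of Van der Kallen and Looijenga \cite[Thm.\ 1.1]{kl} states that $\Ucal(L)$ is Cohen-Macaulay of dimension equal to the genus, provided that $L$ is quasi-unimodular and $R$ is $\ZZ$ or, more generally, Euclidean. (Finite fields had been studied earlier by Das \cite{das}.) The Euclidean algorithm enters through Maazen's theorem on partial bases \cite{maazen}. The analogous poset for the general linear group is spherical over every Dedekind domain, by a theorem of Charney \cite{charney}, but as far as we know the symplectic statement has not been extended even to principal ideal domains.

We show that the hypothesis on $L$ can be dropped and that the one on $R$ can be replaced by $\dim R\le 3$ (Theorem \ref{thm:cm}). Here $\dim R$ is the Heitmann dimension, whose definition is recalled in the Appendix. It is at most the Krull dimension, and at most the dimension of the maximal spectrum when that space is noetherian. So the theorem covers all Dedekind domains, all semilocal rings and rings such as $\ZZ[x,y]$. Three is the exact limit: over the coordinate ring of the real $4$-sphere the Cohen-Macaulay property fails for the standard lattice of any genus $\ge 4$ (Proposition \ref{prop:four}).

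We also determine what remains true in higher dimension. If $\dim R\le 2m+1$ with $m\ge 1$, then the connectivity estimates persist with the genus $g$ replaced by $g/m$, suitably rounded (Theorem \ref{thm:main}). In particular, for unimodular $L$ the poset $\Ucal(L)-\{0,L\}$ is $(\ce{g/m}-3)$-connected. These estimates are attained over a ring of dimension $2m$ (Theorem \ref{thm:sharp}). So, in contrast with the familiar complexes of unimodular sequences, it is the slope of the bound that depends on the ring, and not just its constant term.

As in \cite{kl}, the results pass to the poset of unimodular decompositions (Theorem \ref{thm:dec}). Since rings of integers are now allowed, the description given there of the locus of decomposables in Siegel space extends to all totally real fields (Corollary \ref{cor:hilbert}). We do not address the problem, raised in \cite{kl}, of finding a presentation of the top homology.
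\\

A few words on the proof. From \cite{kl} we take the idea of covering $\Ucal(L)$ by the posets of perpendicular complements of sequences of vectors. The sequences used there are isotropic, and the degenerate case requires a refined nerve theorem in which certain maps have to be shown null-homotopic. We allow arbitrary sequences, so that arbitrary alternating forms occur in the induction, and we treat the complement of a sequence $(v_1,\dots,v_p)$ by cutting it further with vectors $w$ satisfying $\la v_1,w\ra=1$. The first such cut costs no genus. As a result an ordinary nerve theorem suffices, and we need only about half of the connectivity that the auxiliary complexes have over a field. This surplus is what absorbs the dimension of $R$. Complexes of vectors on which a linear form takes the value $1$ go back to Van der Kallen \cite{vdk}, and they were used for symplectic groups by Sierra and Wahl \cite{sw}, whose algebraic arc complexes are close relatives of our $A(M,\vbold)$.

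\section{The poset of unimodular sublattices}\label{sec:main}
We write $g(L)$ for the genus of a symplectic lattice $L$. Direct sums of symplectic lattices are understood to be perpendicular. For $u\in\Ucal(L)$ we have $L=u\oplus u^\perp$. Hence, for $u<u'$ and $u''=u'\cap u^\perp$,
\[
\Ucal(L)_{>u}\cong\Ucal(u^\perp)_{>0},\qquad \Ucal(L)_{(u,u')}\cong\Ucal(u'')_{(0,u'')},
\]
where a subscript $(u,u')$ denotes an open interval. A linear map $L\to L'$ that preserves the forms is injective on every unimodular sublattice, and so induces a genus preserving poset map $\Ucal(L)\to\Ucal(L')$. Our topological conventions are collected in Section \ref{sec:posets}.

Our main results are the following two theorems.

\begin{theorem}\label{thm:cm}
If $\dim R\le 3$, then for every symplectic lattice $L$ of genus $g$ the poset $\Ucal(L)$ is Cohen-Macaulay of dimension $g$.
\end{theorem}

\begin{theorem}\label{thm:main}
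Let $m\ge 1$ and assume that $\dim R\le 2m+1$. Let $L$ be a symplectic lattice of genus $g$ and let $u\in\Ucal(L)$.
\begin{enumerate}
\item[(i)] $\Ucal(L)_{>u}$ is $(\fl{(g-g(u))/m}-2)$-connected.
\item[(ii)] If $L$ is quasi-unimodular, then $\Ucal(L)_{>u}$ is $(\ce{(g-g(u))/m}-2)$-connected.
\item[(iii)] For every $u'>u$, the interval $\Ucal(L)_{(u,u')}$ is $(\ce{(g(u')-g(u))/m}-3)$-connected.
\end{enumerate}
\end{theorem}

The first theorem is the case $m=1$ of the second. Indeed, (i) then shows that an element of genus $<g$ is not maximal, and (iii) that $\Ucal(L)_{(u,u')}$ is nonempty when $g(u')-g(u)\ge 2$. So every maximal chain has length $g$, and $\Ucal(L)_{>u}$ and $\Ucal(L)_{(u,u')}$ have dimension $g-g(u)-1$ and $g(u')-g(u)-2$. By (i) and (iii) they are spherical. The posets $\Ucal(L)$ and $\Ucal(L)_{<u}$ (for $u\neq0$) have a least element and are contractible.
\\

A sequence in a lattice $M$ is called a \emph{frame} if it is a basis of a direct summand, or equivalently, if it is linearly independent modulo every maximal ideal. A vector is \emph{primitive} if it is a frame by itself. Given a frame $\vbold$ (possibly empty) and a subset $S\subset M$, we let $F(S,\vbold)$ be the simplicial complex whose simplices are the finite nonempty subsets $\sigma\subset S$ such that $\vbold$ followed by the elements of $\sigma$ is a frame. We denote that frame by $(\vbold,\sigma)$, and write $F(S)$ if $\vbold$ is empty.

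The dimension of $R$ enters only through the next two propositions, which are proved in the Appendix. The first is due to Coquand, Lombardi and Quitt\'e \cite{clq}; the second adapts a theorem of Van der Kallen \cite[Thm.\ 2.6]{vdk} to projective modules.

\begin{proposition}\label{prop:prim}
Let $f:P\to N$ be a linear map of lattices and let $a\in N$. Suppose that for every maximal ideal $\mfrak$, either $a\notin\mfrak N$ or $f\otimes R/\mfrak$ has rank $>\dim R$. Then $a+f(P)$ contains a primitive vector. In particular, every lattice of rank $>\dim R$ contains a primitive vector.
\end{proposition}

\begin{proposition}\label{prop:frames}
Let $P$ be a direct summand of rank $n$ of a lattice $M$, let $a\in M$ and let $\vbold$ be a frame of length $k\ge 0$ in $M$. Then $F(a+P,\vbold)$ is $(n-k-\dim R-2)$-connected.
\end{proposition}

For the rest of this section we fix $m\ge1$ with $\dim R\le 2m+1$. We shall use that for integers $h$ and $q$,
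\begin{align}
\fl{(h-q)/m}&\ge\ce{h/m}-q &&\text{if } q\ge1,\label{eq:round}\\
\ce{h/m}&\le h-m+1 &&\text{if } h\ge m.\label{eq:slack}
\end{align}
(For $q=1$ the first is an equality.) If $M$ is unimodular of genus $\gamma$, then $F(M)$ is $(2(\gamma-m)-3)$-connected by Proposition \ref{prop:frames}. Using \eqref{eq:slack} when $\gamma>m$, and noting that the assertion is void when $\gamma\le m$, we get that
\begin{equation}\label{eq:F}
F(M)\ \text{ is $(\ce{\gamma/m}-3)$-connected.}
\end{equation}

We first observe that, after enlarging its radical, any symplectic lattice is the complement of a frame. A frame is \emph{isotropic} if the form vanishes on its span.

\begin{lemma}\label{lemma:present}
Let $L$ be a symplectic lattice of genus $g$. There exist a lattice $Q$ with zero form, an integer $p\ge0$, a unimodular lattice $M$ of genus $g+p$ and a frame $\vbold$ of length $p$ in $M$ such that $L\oplus Q\cong\vbold^\perp$. If $L$ is quasi-unimodular, then $\vbold$ can be taken isotropic.
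\end{lemma}
\begin{proof}
Write $L=u_0\oplus N$ with $u_0$ unimodular of genus $g$, and choose $Q$ such that $N':=N\oplus Q$ is free, of rank $p$ say. The form
\[
\la(x,\xi),(y,\eta)\ra=\la x,y\ra+\eta(x)-\xi(y)
\]
on $N'\times N'^*$ is alternating and unimodular. Let $M$ be the sum of this lattice and $u_0$. The complement in $M$ of the summand $L\oplus Q=u_0\oplus N'$ is the graph of the map $N'\to N'^*$, $y\mapsto-\la\;,y\ra$. This is a free summand of rank $p$, and we let $\vbold$ be a basis of it. If $L$ is quasi-unimodular, we can take for $N$ its radical, and then $\vbold$ is a basis of the isotropic summand $N'$.
\end{proof}

Let $M$ be unimodular of genus $\gamma$ and let $\vbold=(v_1,\dots,v_p)$ be a frame in $M$. The induction will be phrased in terms of the integer $h(M,\vbold):=\gamma-p$, which may be negative, rather than in terms of the genus of $\vbold^\perp$. For $p\ge1$ we put
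\[
A(M,\vbold):=F\big(\{w\in M\mid\la v_1,w\ra=1\},\vbold\big).
\]

\begin{lemma}\label{lemma:A}
Let $p\ge1$ and $h=h(M,\vbold)$. Then $A(M,\vbold)$ is $(\fl{h/m}-2)$-connected. If $\vbold$ is isotropic, then it is $(\ce{h/m}-2)$-connected.
\end{lemma}
\begin{proof}
In view of \eqref{eq:slack} it suffices to show that $A(M,\vbold)$ is nonempty if $\vbold$ is isotropic or $h\ge m$, and that it is $(h-m-1)$-connected if $h>m$. Choose $a\in M$ with $\la v_1,a\ra=1$, so that $A(M,\vbold)=F(a+v_1^\perp,\vbold)$.

Let $V$ be the span of $\vbold$. For the first claim we apply Proposition \ref{prop:prim} to $f:v_1^\perp\to M/V$ and the image of $a$. If a maximal ideal $\mfrak$ contains all $\la v_1,v_i\ra$, then $\la v_1,\;\ra$ vanishes on $V$ modulo $\mfrak$, so that $a\notin V+\mfrak M$. Otherwise $\vbold$ is not isotropic, so $p\ge2$ and $h\ge m$. In that case $f$ is onto modulo $\mfrak$, hence of rank $2\gamma-p=2h+p\ge 2m+2$. So $a+v_1^\perp$ contains a vector that is primitive in $M/V$, and this is a vertex.

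Now let $h>m$. As $v_1^\perp$ has rank $2\gamma-1$, Proposition \ref{prop:frames} shows that $A(M,\vbold)$ is $(2(h-m)+p-4)$-connected. This is enough unless $h=m+1$ and $p=1$, and in that case we must show that the complex is connected. Every $w\in a+v_1^\perp$ is then a vertex. The unimodular lattice $(Rv_1+Ra)^\perp$ has rank $2m+2$, so it contains a primitive vector $x$, and hence also a vector $y$ with $\la x,y\ra=1$. Suppose $z\in v_1^\perp$ is such that $\la x,z\ra$ or $\la y,z\ra$ is a unit. Then $(v_1,w,z)$ is a frame, as we see by pairing a linear relation first with $v_1$ and then with $x$ or $y$. So $w$ and $w+z$ span an edge. An arbitrary $z\in v_1^\perp$ is a sum of three such vectors: with $t=\la x,z\ra$ we have
\[
z=\big(z+(1-t)y\big)+\big(x+(t-1)y\big)+(-x).
\]
So the complex is connected.
\end{proof}

The induction is carried out in the following proposition.

\begin{proposition}\label{prop:induction}
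Let $M$ be unimodular of genus $\gamma$, let $\vbold$ be a frame of length $p\ge0$ in $M$ and put $h=\gamma-p$.
\begin{enumerate}
\item[(a)] $\Ucal(\vbold^\perp)_{>0}$ is $(\fl{h/m}-2)$-connected.
\item[(b)] If $\vbold$ is isotropic, then $\Ucal(\vbold^\perp)_{>0}$ is $(\ce{h/m}-2)$-connected.
\item[(c)] $\Ucal(M)_{(0,M)}$ is $(\ce{\gamma/m}-3)$-connected.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\gamma=0$ the assertions are void. Let $\gamma>0$ and assume all three in lower genus.
\\

\emph{Step 1: The covering used for (a) and (b).}
If $p=0$, then $\Ucal(\vbold^\perp)_{>0}$ has the greatest element $M$ and is contractible. So let $p\ge1$. We shall apply the Nerve Lemma \ref{lemma:nerve} to
\[
X=\Ucal(\vbold^\perp)_{>0},\qquad A=A(M,\vbold),\qquad X_\sigma=\Ucal(\vbold^\perp\cap\sigma^\perp)_{>0}.
\]

Let $\sigma=\{w_0,\dots,w_q\}$ be a $q$-simplex of $A$. Since $\la v_1,w_0\ra=1$, the lattice $M':=(Rv_1+Rw_0)^\perp$ is unimodular of genus $\gamma-1$. The perpendicular projection of $(v_2,\dots,v_p,w_1,\dots,w_q)$ to $M'$ is a frame $\vbold'$ of length $p-1+q$, and $\vbold^\perp\cap\sigma^\perp$ is the complement of $\vbold'$ in $M'$. We have
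\[
h(M',\vbold')=(\gamma-1)-(p-1+q)=h-q.
\]
So by induction
\begin{equation}\label{eq:Xsigma}
X_\sigma\ \text{ is $(\fl{(h-q)/m}-2)$-connected.}
\end{equation}
If $\vbold$ is isotropic and $q=0$, then the projection changes $v_2,\dots,v_p$ by multiples of $v_1$. So $\vbold'$ is isotropic as well, and $X_\sigma$ is $(\ce{h/m}-2)$-connected.

Next let $u\in X$. Then $u\ne M$, and so $X_{<u}=\Ucal(u)_{(0,u)}$ is $(\ce{g(u)/m}-3)$-connected by induction. The complement $u^\perp$ of $u$ in $M$ is unimodular and contains $\vbold$. The complex $A_u$ of simplices $\sigma$ with $u\in X_\sigma$ is $A(u^\perp,\vbold)$, and $h(u^\perp,\vbold)=h-g(u)$.
\\

\emph{Step 2: Proof of (a).}
Put $n=\fl{h/m}-2$. By Lemma \ref{lemma:A}, $A$ is $n$-connected, and by \eqref{eq:Xsigma}, $X_\sigma$ is $(n-q)$-connected. By Lemma \ref{lemma:A} again, $X_{<u}*A_u$ has connectivity at least
\[
(\ce{g(u)/m}-3)+(\fl{(h-g(u))/m}-2)+2\ \ge\ \fl{h/m}-3=n-1.
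\]
So $X$ is $n$-connected.
\\

\emph{Step 3: Proof of (b).}
Put $n=\ce{h/m}-2$. By Lemma \ref{lemma:A}, $A$ is $n$-connected. We saw that $X_\sigma$ is $n$-connected if $q=0$, and for $q\ge1$ it is $(n-q)$-connected by \eqref{eq:Xsigma} and \eqref{eq:round}. Finally $X_{<u}*A_u$ has connectivity at least
\[
(\ce{g(u)/m}-3)+(\ce{(h-g(u))/m}-2)+2\ \ge\ n-1.
\]
So $X$ is $n$-connected.
\\

\emph{Step 4: Proof of (c).}
This time we take $X=\Ucal(M)_{(0,M)}$, $A=F(M)$, $X_\sigma=\Ucal(\sigma^\perp)_{>0}$ and $n=\ce{\gamma/m}-3$. By \eqref{eq:F}, $A$ is $n$-connected. A $q$-simplex $\sigma$ is a frame of length $q+1$. So by (a), which is now known in genus $\gamma$, and by \eqref{eq:round}, $X_\sigma$ has connectivity at least
\[
\fl{(\gamma-q-1)/m}-2\ \ge\ \ce{\gamma/m}-q-3=n-q.
\]
For $u\in X$ we have $X_{<u}=\Ucal(u)_{(0,u)}$ and $A_u=F(u^\perp)$. By induction and \eqref{eq:F}, their join has connectivity at least
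\[
(\ce{g(u)/m}-3)+(\ce{(\gamma-g(u))/m}-3)+2\ \ge\ n-1.
\]
The Nerve Lemma shows once more that $X$ is $n$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (iii) is Proposition \ref{prop:induction}(c) for $u'\cap u^\perp$. For (i) and (ii), write $L\oplus Q=\vbold^\perp\subset M$ as in Lemma \ref{lemma:present}. Let $L_u$ and $M_u$ be the complements of $u$ in $L$ and in $M$. Then $\vbold$ is a frame in $M_u$ with complement $L_u\oplus Q$, and $h(M_u,\vbold)=g-g(u)$. So $\Ucal(L_u\oplus Q)_{>0}$ has the asserted connectivity by Proposition \ref{prop:induction}(a) and (b). The projection $L_u\oplus Q\to L_u$ preserves the forms, and therefore $\Ucal(L)_{>u}\cong\Ucal(L_u)_{>0}$ is a retract of this poset.
\end{proof}

\begin{remark}
Theorem \ref{thm:main}(i), and with it Theorem \ref{thm:cm}, holds for any $R$-module $L$ with an alternating form of finite genus $g$, whether or not $L$ is finitely generated or projective. To see this, choose a simplicial resolution $P_\bullet\to u^\perp$ by free modules and pull back the form. A chain in $\Ucal(P_i)_{>0}$ amounts to a chain in $\Ucal(u^\perp)_{>0}$ together with a lift to $P_i$ of its largest term. That term is projective, so its lifts form a contractible simplicial set. Hence $\Ucal(u^\perp)_{>0}$ is homotopy equivalent to the realization of the simplicial space $|\Ucal(P_\bullet)_{>0}|$. Each $P_i$ is the directed union of finitely generated free submodules $P'$ for which $u\oplus P'$ has genus $g$. So each $\Ucal(P_i)_{>0}$ has the connectivity stated in (i), and then so has the realization.
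\end{remark}

\section{Posets and simplicial complexes}\label{sec:posets}
Topological terms applied to a poset refer to its geometric realization. A space is $(-1)$-connected if it is nonempty, and every space is $n$-connected for $n\le-2$. With this convention the join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected for all integers $a$, $b$. A poset of dimension $n$ is \emph{spherical} if it is $(n-1)$-connected. It is \emph{Cohen-Macaulay} if in addition all its maximal chains have length $n$ and all subposets $X_{<x}$, $X_{>x}$ and $X_{(x,y)}$ are spherical. A map is $n$-connected if its mapping cylinder is $n$-connected relative to its source.

For a poset map $f:Z\to Y$ and $y\in Y$, put $y\backslash f=\{z\mid f(z)\ge y\}$ and $f/y=\{z\mid f(z)\le y\}$. We use the following form of Quillen's fibre theorem \cite{quillen}.

\begin{proposition}[{\cite[Prop.\ 2.1]{kl}}]\label{prop:fibre}
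Let $f:Z\to Y$ be a poset map with $Y$ of finite dimension. If $Y_{<y}*(y\backslash f)$ is $(n-1)$-connected for all $y\in Y$, then $f$ is $n$-connected. Dually, the same holds if all $(f/y)*Y_{>y}$ are $(n-1)$-connected.
\end{proposition}

The next lemma is a variant of the nerve theorem of Mirzaii and Van der Kallen \cite[Thm.\ 4.3]{mk}, and its proof is that of the first half of \cite[Thm.\ 2.3]{kl}. Since only one implication is wanted, hypothesis (iii) can be one degree weaker than it is there. This saving, which is also made in \cite{gkrw}, is essential for us.

\begin{lemma}[Nerve Lemma]\label{lemma:nerve}
Let $X$ be a poset and $A$ a simplicial complex, both of finite dimension. Suppose given for every simplex $\sigma$ of $A$ a downward closed subset $X_\sigma\subset X$, with $X_\sigma\supset X_\tau$ whenever $\sigma\subset\tau$. For $x\in X$, let $A_x$ be the subcomplex of simplices $\sigma$ with $x\in X_\sigma$. Assume that
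\begin{enumerate}
\item[(i)] $A$ is $n$-connected,
\item[(ii)] $X_\sigma$ is $(n-\dim\sigma)$-connected for every $\sigma$, and
\item[(iii)] $X_{<x}*A_x$ is $(n-1)$-connected for every $x$.
\end{enumerate}
Then $X$ is $n$-connected.
\end{lemma}
\begin{proof}
Regard $A$ as the poset of its simplices and let $Z\subset A^\opp\times X$ consist of the pairs $(\sigma,x)$ with $x\in X_\sigma$. Consider the projections $f_A:Z^\opp\to A$ and $f_X:Z\to X$. The map $(\tau,x)\mapsto(\sigma,x)$ is a deformation retraction of $\sigma\backslash f_A$ onto a copy of $X_\sigma^\opp$, and $A_{<\sigma}$ is a sphere of dimension $\dim\sigma-1$. By (ii) their join is $n$-connected. So $f_A$ is $(n+1)$-connected, and $Z$ is $n$-connected by (i). Likewise $(\sigma,y)\mapsto(\sigma,x)$ is a deformation retraction of $x\backslash f_X$ onto a copy of $A_x^\opp$. So $f_X$ is $n$-connected by (iii), and the lemma follows.
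\end{proof}

In the Appendix we also need a standard link argument (compare \cite{hv}).

\begin{lemma}\label{lemma:link}
Let $W_0$ be a full subcomplex of a simplicial complex $W$. Suppose that for every simplex $\sigma$ having no vertex in $W_0$, the intersection $W_0(\sigma)$ of its link with $W_0$ is $(c-|\sigma|)$-connected, where $|\sigma|$ is the number of vertices. Then the pair $(W,W_0)$ is $c$-connected.
\end{lemma}
\begin{proof}
We obtain $W$ from $W_0$ by attaching, in order of increasing $|\sigma|$, the contractible complexes $\sigma*W_0(\sigma)$ along $\partial\sigma*W_0(\sigma)$. The latter are $(c-1)$-connected.
\end{proof}

\section{Optimality of the bounds}
The examples in this section come from vector bundles on spheres, in the manner of Swan \cite{swan}. A nonzero unimodular lattice $E$ is called \emph{indecomposable} if $\Ucal(E)=\{0,E\}$. We write $H$ for the hyperbolic plane, with basis $e,f$ and $\la e,f\ra=1$.

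\begin{theorem}\label{thm:sharp}
For every $m\ge1$ there is a finitely generated $\RR$-algebra $R$ of Krull dimension $2m$ over which there exist
\begin{enumerate}
\item[(i)] for every $g\ge m$, a symplectic lattice $L$ of genus $g$ with $\tilde H_{\fl{g/m}-1}(\Ucal(L)_{>0})\neq0$,
\item[(ii)] for every $g\ge1$, a quasi-unimodular lattice $L$ of genus $g$ with $\tilde H_{\ce{g/m}-1}(\Ucal(L)_{>0})\neq0$,
\item[(iii)] for every $g\ge1$, a unimodular lattice $L$ of genus $g$ with $\tilde H_{\ce{g/m}-2}(\Ucal(L)_{(0,L)})\neq0$.
\end{enumerate}
\end{theorem}

The restriction in (i) is harmless: for $1\le g<m$ the poset $\Ucal(L)_{>0}$ is nonempty by definition, and by (ii) it need not be connected. We begin by constructing indecomposable lattices over
\[
R_j:=\RR[x_0,\dots,x_{2j}]/(x_0^2+\dots+x_{2j}^2-1)\qquad(j\ge1).
\]

\begin{lemma}\label{lemma:indec}
Over $R_j$ there is an indecomposable unimodular lattice $E_j$ of genus $j$. There is also a frame of length $2$ in $E_j\oplus H$ whose complement $N_j$ admits a form preserving linear map to $E_j$ that is not onto.
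\end{lemma}
\begin{proof}
A unimodular lattice over $R_j$ defines a symplectic vector bundle on $S^{2j}$, and so has Chern classes. The total Chern class is multiplicative for perpendicular sums, and it equals $1$ if the genus is $<j$, because $H^{2i}(S^{2j})=0$ for $0<i<j$. Hence a lattice of genus $j$ with $c_j\neq0$ is indecomposable.

Let $\gamma_0,\dots,\gamma_{2j}$ be anticommuting Hermitian matrices of size $2^j$ with $\gamma_i^2=1$. Then $\epsilon=\frac12(1+\sum_i x_i\gamma_i)$ is a Hermitian idempotent over $R_j\otimes_\RR\CC$. Its image defines a complex vector bundle of rank $2^{j-1}$ on $S^{2j}$ whose reduced class generates $\tilde K(S^{2j})$ \cite{abs}, and which therefore has $c_j\neq0$. The imaginary part of the standard Hermitian form makes $(R_j\otimes_\RR\CC)^{2^j}$ a sum of $2^j$ hyperbolic planes over $R_j$, and this is the perpendicular sum of the images of $\epsilon$ and $1-\epsilon$. So the image of $\epsilon$ is unimodular of genus $2^{j-1}\ge j$, with $c_j\ne0$. A unimodular lattice of genus $>j$ contains a primitive vector by Proposition \ref{prop:prim}, and hence splits off a hyperbolic plane. Splitting off $2^{j-1}-j$ such planes, which does not change $c_j$, we obtain $E_j$.

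The ring $R_j/(x_0)$ has Krull dimension $2j-1$, so there is an $s\in E_j$ that is primitive modulo $x_0$. Then $(e,s+x_0f)$ is a frame in $E_j\oplus H$, with complement
\[
N_j=\{y+te\mid y\in E_j,\ t\in R_j,\ \la s,y\ra=x_0t\}.
\]
The projection $N_j\to E_j$ preserves the forms. It is not onto, since $\la s,\;\ra$ is nonzero modulo $x_0$.
\end{proof}

Homology classes are detected by the following observation: a cycle that involves a maximal chain of a poset with nonzero coefficient is not a boundary.

\begin{lemma}\label{lemma:cycles}
Let $u_1,\dots,u_k$ be indecomposable unimodular lattices over a ring $R$, with $k\ge1$, and let $M$ be their sum. Then $\tilde H_{k-2}(\Ucal(M)_{(0,M)})\neq0$. If $N$ is a symplectic lattice with $\Ucal(N)=\{0\}$, and $L=M\oplus N\oplus Rz$ with $Rz$ free of rank one, then $\tilde H_{k-1}(\Ucal(L)_{>0})\neq0$.
\end{lemma}
\begin{proof}
The proper nonzero partial sums of the $u_i$ form a barycentrically subdivided $(k-2)$-sphere in $\Ucal(M)_{(0,M)}$. Its top simplices are maximal chains, as the $u_i$ are indecomposable. This proves the first assertion.

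For the second, note that $z$ lies in the radical. Let $u_i'\subset u_i\oplus Rz$ be the graph of a nonzero linear map $u_i\to Rz$. Consider the sums $\sum_{i\in I}\tilde u_i$, where $\emptyset\ne I\subset\{1,\dots,k\}$ and $\tilde u_i\in\{u_i,u_i'\}$. They form a subposet of $\Ucal(L)_{>0}$ isomorphic to the face poset of the boundary of the $k$-dimensional cross-polytope, which is a $(k-1)$-sphere. One of its top simplices is $u_1<u_1+u_2<\dots<M$. This is a maximal chain of $\Ucal(L)_{>0}$, because $\Ucal(N\oplus Rz)=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose a point on each of $S^2,S^4,\dots,S^{2m}$, and let $R\subset R_1\times\dots\times R_m$ consist of the tuples whose components take the same value at these points. This coordinate ring of a bouquet of spheres is finitely generated of Krull dimension $2m$, and each projection $R\to R_j$ has a section. We extend the scalars of $E_j$ and $N_j$ along that section and keep the notation. As we can return to $R_j$ by another base change, $E_j$ is still indecomposable and $N_j\to E_j$ is still not onto. It follows that $\Ucal(N_j)=\{0\}$.

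For (ii) and (iii), write $g=(k-1)m+r$ with $1\le r\le m$, so that $k=\ce{g/m}$. Then apply Lemma \ref{lemma:cycles} to $E_m^{k-1}\oplus E_r$, with $N=0$.

For (i), write $g=km+r$ with $0\le r<m$, so that $k=\fl{g/m}\ge1$, and take $L=E_m^k\oplus N_{r+1}\oplus Rz$. By Lemma \ref{lemma:cycles} we only have to check that $g(L)=g$. There is a form preserving map, which is not onto, from $L$ to the unimodular lattice $E_m^k\oplus E_{r+1}$ of genus $g+1$. So $g(L)\le g$. On the other hand, $E_m^k\oplus N_{r+1}$ is the complement of a frame $\vbold=(v_1,v_2)$ in a unimodular lattice $M$ of genus $g+2$. Since $g\ge m$, the complex $A(M,\vbold)$ has a vertex $w$ by Lemma \ref{lemma:A}. The projection of $v_2$ to $(Rv_1+Rw)^\perp$ is primitive, and so lies in a hyperbolic plane. Thus $\vbold$ lies in a unimodular sublattice of genus $2$, whose complement has genus $g$ and is contained in $L$.
\end{proof}

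The failure of Theorem \ref{thm:cm} in dimension four is already visible for the standard lattices.

\begin{proposition}\label{prop:four}
Over the four-dimensional regular domain $R_2$, the poset $\Ucal(H^g)$ is not Cohen-Macaulay for any $g\ge4$. For $L=H^{4k}$ with $k\ge1$ we have $\tilde H_{2k-2}(\Ucal(L)_{(0,L)})\ne0$.
\end{proposition}
\begin{proof}
For $j=2$, the images of $\epsilon$ and $1-\epsilon$ in the proof of Lemma \ref{lemma:indec} have genus $2$ and opposite nonzero second Chern classes. So $H^4$ is a sum of two indecomposable lattices. It follows that $\Ucal(H^g)$ has maximal chains of length $g-2$ as well as of length $g$. The last assertion follows from Lemma \ref{lemma:cycles}.
\end{proof}

\section{The poset of unimodular decompositions}
Let $L$ be unimodular of genus $g\ge1$. A \emph{unimodular decomposition} of $L$ is a set $\ubold$ of pairwise perpendicular nonzero unimodular sublattices with sum $L$. These form a poset $\Dcal(L)$, in which $\ubold\le\ubold'$ means that $\ubold'$ refines $\ubold$. Its least element is $\{L\}$, and $\Dcal_+(L)$ denotes what is left when this is removed. The following extends \cite[Thm.\ 3.1]{kl}, and is deduced from the main theorem in the same way.

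\begin{theorem}\label{thm:dec}
If $\dim R\le 2m+1$ with $m\ge1$, then $\Dcal_+(L)$ is $(\ce{g/m}-3)$-connected. If $\dim R\le3$, then $\Dcal(L)$ is Cohen-Macaulay of dimension $g-1$.
\end{theorem}
\begin{proof}
We prove the first assertion by induction on $g$; it is void for $g=1$. Let $Z$ be the poset of nonempty chains in $\Ucal(L)_{(0,L)}$. It is $(\ce{g/m}-3)$-connected by Theorem \ref{thm:main}. Let $f:Z\to\Dcal_+(L)$ send a chain $u_1<\dots<u_r$ to $\{u_1,\,u_2\cap u_1^\perp,\dots,\,u_r^\perp\}$.

Let $\ubold\in\Dcal_+(L)$ have $k$ members. Then $f/\ubold$ consists of the chains of proper nonzero partial sums of $\ubold$, and so is a $(k-2)$-sphere. We have $\Dcal(L)_{\ge\ubold}\cong\prod_{u\in\ubold}\Dcal(u)$. Hence $\Dcal(L)_{>\ubold}$ has the homotopy type of the join of the $\Dcal_+(u)$, $u\in\ubold$ \cite[Prop.\ 1.9]{quillen}. By induction its connectivity is at least
\begin{equation}\label{eq:upper}
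\sum_{u\in\ubold}\big(\ce{g(u)/m}-3\big)+2(k-1)\ \ge\ \ce{g/m}-k-2.
\end{equation}
So $(f/\ubold)*\Dcal(L)_{>\ubold}$ is $(\ce{g/m}-3)$-connected. By Proposition \ref{prop:fibre} the map $f$ is $(\ce{g/m}-2)$-connected, and the first assertion follows.

Now let $m=1$. Every unimodular lattice of genus $\ge2$ is then decomposable, so that all maximal chains of $\Dcal(L)$ have length $g-1$. If $\ubold$ has $k\ge1$ members, then $\Dcal(L)_{>\ubold}$ has dimension $g-k-1$, and it is spherical by \eqref{eq:upper} (or, for $k=1$, by the first assertion). A closed interval in $\Dcal(L)$ is opposite to a product of finite partition lattices. Such a product is semimodular and hence Cohen-Macaulay \cite{bjorner}. Finally, $\Dcal(L)$ and $\Dcal(L)_{<\ubold}$ (for $k>1$) have a least element.
\end{proof}

Let now $R$ be the ring of integers of a totally real number field $K$ and let $L$ be unimodular of genus $g\ge2$. Denote by $\Scal(L)$ the space of $R$-linear complex structures $J$ on $L_\RR=L\otimes_\ZZ\RR$ for which $\Tr_{K/\mathbb{Q}}\la x,Jy\ra$ is symmetric and positive definite. This \emph{Hilbert-Siegel space} is a product of Siegel spaces of genus $g$, one for each embedding of $K$ in $\RR$. It parametrizes marked polarized abelian varieties with multiplication by $R$. For $\ubold\in\Dcal(L)$, the $J$ that preserve $u_\RR$ for all $u\in\ubold$ form a contractible closed analytic submanifold $\Scal(\ubold)\cong\prod_{u\in\ubold}\Scal(u)$. The \emph{locus of decomposables} $\Scal(L)_\dec$ is the union of the $\Scal(\ubold)$ with $\ubold\in\Dcal_+(L)$. For $K=\mathbb{Q}$ the following is \cite[Cor.\ 3.3]{kl}.

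\begin{corollary}\label{cor:hilbert}
For every totally real field $K$, the locus $\Scal(L)_\dec$ is homotopy equivalent to $\Dcal_+(L)$, and hence to a bouquet of $(g-2)$-spheres.
\end{corollary}
\begin{proof}
If $J\in\Scal(\ubold)$, then the decomposition $\ubold$ is orthogonal for the inner product defined by $J$. The projections onto its members are thus endomorphisms of $L$ of norm $\le1$ for that inner product. So a compact subset of $\Scal(L)$ meets only finitely many $\Scal(\ubold)$.

Next let $J\in\Scal(\ubold)\cap\Scal(\ubold')$. We use Kneser's argument \cite{kneser}. The group $L$ is generated by the vectors that are not a sum of two nonzero orthogonal vectors of $L$, and each of these lies in a member of $\ubold$ and in a member of $\ubold'$. So $L$ is the direct sum of the intersections $u\cap u'$ with $u\in\ubold$, $u'\in\ubold'$. The nonzero ones form a unimodular decomposition $\ubold''$ that refines $\ubold$ and $\ubold'$, and $\Scal(\ubold)\cap\Scal(\ubold')=\Scal(\ubold'')$.

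By \cite{loj} we can triangulate $\Scal(L)$ such that every $\Scal(\ubold)$ is a subcomplex. By the above, there is for each simplex of $\Scal(L)_\dec$ a finest $\ubold$ such that $\Scal(\ubold)$ contains it. This defines an order reversing map from the poset of simplices to $\Dcal_+(L)$. The preimage of $\Dcal_+(L)_{\ge\ubold}$ is the poset of simplices of $\Scal(\ubold)$, which is contractible. So the map is a homotopy equivalence by Proposition \ref{prop:fibre}. As $\dim R\le1$, Theorem \ref{thm:dec} applies.
\end{proof}

\section{Appendix}
We recall the definition of the Heitmann dimension and prove Propositions \ref{prop:prim} and \ref{prop:frames}. The definition, Lemma \ref{lemma:clq} and the proof of Proposition \ref{prop:prim} are those of Coquand, Lombardi and Quitt\'e \cite{clq}, who build on work of Heitmann \cite{heitmann}. We include them because they are short.

For $b\in R$, let $B(b)$ be the ideal generated by $b$ and all $y$ for which $yb$ lies in the Jacobson radical. One says that $\dim R\le-1$ if $R=0$, and that $\dim R\le d$ (for $d\ge0$) if $\dim R/B(b)\le d-1$ for all $b\in R$. The ideal $B(b)$ lies in no minimal prime, and its zero set in the maximal spectrum is the boundary of the open set $b\ne0$. By induction, $\dim R$ is therefore at most the Krull dimension, and at most the dimension of the maximal spectrum if that space is noetherian.

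\begin{lemma}\label{lemma:clq}
Suppose $\dim R<k$. Let $\nu,b_1,\dots,b_k\in R$ and $c,c_1,\dots,c_k\in R^n$. If $\nu$, the $b_i$ and the entries of $c$ generate the unit ideal, then there are $t_1,\dots,t_k\in\nu R$ such that the $b_i+\nu t_i$ and the entries of $c+\sum_i t_ic_i$ generate the unit ideal.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being that of the zero ring. The induction hypothesis for $R/B(b_k)$ gives $t_1,\dots,t_{k-1}\in\nu R$ and an element $y$, with $yb_k$ in the Jacobson radical, such that $R$ is generated by $y$, $b_k$, the $b_i+\nu t_i$ with $i<k$, and the entries of $c+\sum_{i<k}t_ic_i$. Put $t_k=\nu y$, and suppose that a maximal ideal $\mfrak$ contains all $b_i+\nu t_i$ and the entries of $c+\sum_{i\le k}t_ic_i$. If $y\in\mfrak$, then $\mfrak$ contains all the generators just listed, which is impossible. So $y\notin\mfrak$ and $b_k\in\mfrak$. Then $\nu^2y\in\mfrak$, so that $\mfrak$ contains $\nu$ and all $t_i$. Hence it contains all $b_i$ and the entries of $c$, a contradiction.
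\end{proof}

From now on we put $d=\dim R$, which we may assume to be finite.

\begin{proof}[Proof of Proposition \ref{prop:prim}]
Embed $N$ as a summand in a free module of finite rank, so that $a$ is a column vector and $f(P)$ is spanned by the columns of a matrix. Put $k=d+1$. By assumption $R$ is generated by the entries of $a$ and certain $k\times k$ minors $\nu_1,\dots,\nu_r$ of this matrix. If $r=0$, then $a$ is primitive. Otherwise, let $a_1,\dots,a_k$ be the columns involved in $\nu_1$, and let $b_i$ be the determinant obtained from $\nu_1$ by replacing $a_i$ with $a$. Apply Lemma \ref{lemma:clq} with $\nu=\nu_1$, $c=(a,\nu_2,\dots,\nu_r)$ and $c_i=(a_i,0,\dots,0)$, and put $a'=a+\sum_it_ia_i$. Replacing $a_i$ with $a'$ in $\nu_1$ gives the determinant $b_i+\nu_1t_i$, which thus lies in the ideal generated by the entries of $a'$. So these entries and $\nu_2,\dots,\nu_r$ generate $R$, and we conclude by induction on $r$.
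\end{proof}

The next proof follows the pattern of Van der Kallen's, with Proposition \ref{prop:prim} in the place of the stable range condition. Other extensions of his theorem, in terms of free summands, are found in \cite{friedrich} and \cite{sw}.

\begin{proof}[Proof of Proposition \ref{prop:frames}]
Put $c=n-k-d-2$. We prove by induction on $n$, for all $k$ at once, both the proposition and the following statement.
\begin{enumerate}
\item[($*$)] If $\lambda\in M^*$ satisfies $\lambda(P)=R$ and $S=\{x\in a+P\mid\lambda(x)\in\{0,1\}\}$, then $F(S,\vbold)$ is $c$-connected.
\end{enumerate}
We may assume that $c\ge-1$, that is, $n\ge k+d+1$; in particular there is nothing to prove for $n=0$. We shall use the following observation twice. Let $\mu\in M^*$ and $T\subset\ker\mu$, and let $\wbold$ be a frame with a member $w_0$ such that $\mu(w_0)=1$. Then $F(T,\wbold)=F(T,\wbold')$ for a frame $\wbold'$ that is one shorter: delete $w_0$ and replace every other member $w$ by $w-\mu(w)w_0$.
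\\

\emph{Step 1: Proof of $(*)$ for $k=0$.}
Put $P_0=P\cap\ker\lambda$, a summand of rank $n-1$. Then $S$ is the union of two cosets $S_0$ and $S_1$ of $P_0$, on which $\lambda$ takes the values $0$ and $1$. For a simplex $\sigma\subset S_1$, the link of $\sigma$ meets the full subcomplex $F(S_0)$ in $F(S_0,\sigma)$. By the observation and the induction hypothesis, this has connectivity at least
\[
(n-1)-(|\sigma|-1)-d-2=c-|\sigma|.
\]
So the pair $(F(S),F(S_0))$ is $c$-connected by Lemma \ref{lemma:link}. Any element of $S_1$ is a vertex whose star contains $F(S_0)$. It follows that $F(S)$ is $c$-connected.
\\

\emph{Step 2: Proof of $(*)$ for $k\ge1$.}
Now $P_0$ has rank $n-1>d$. We claim that there is a $\mu\in M^*$ with $\mu(v_1)=1$ and $\mu(P_0)=R$. Choose $\mu_0$ with $\mu_0(v_1)=1$, and apply Proposition \ref{prop:prim} to the restriction map $(M/Rv_1)^*\to P_0^*$ and the element $\mu_0|_{P_0}$. Its hypothesis holds: modulo a maximal ideal, either $v_1$ lies in $P_0$, and then $\mu_0|_{P_0}\neq0$, or it does not, and then the restriction map is onto. This proves the claim.

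The map $(\lambda,\mu):P\to R^2$ is onto. So $P_1=P\cap\ker\mu$ is a summand of rank $n-1$ with $\lambda(P_1)=R$, and $T=S\cap\ker\mu$ is a set of the type occurring in $(*)$, for a coset of $P_1$. Let $\sigma$ be a simplex of $F(S,\vbold)$ or empty. By the observation (with $w_0=v_1$) and the induction hypothesis, $F(T,(\vbold,\sigma))$ has connectivity at least
\[
(n-1)-(k+|\sigma|-1)-d-2=c-|\sigma|.
\]
So $F(T,\vbold)$ is $c$-connected, and by Lemma \ref{lemma:link} so is $F(S,\vbold)$.
\\

\emph{Step 3: Conclusion.}
Since $n>d$, the lattice $P^*$ contains a primitive vector. Extend it to $\lambda\in M^*$ and define $S$ as in $(*)$. If $\sigma$ is a simplex of $F(a+P,\vbold)$ or empty, then $F(S,(\vbold,\sigma))$ is $(c-|\sigma|)$-connected by $(*)$, which is now known for $n$ and frames of every length. Lemma \ref{lemma:link} shows that $F(a+P,\vbold)$ is $c$-connected.
\end{proof}

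\end{document}
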